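# Scaling limits of maximal entropy random walks on a spider: a short proof by quadratic variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duboux and Offret found the scaling limits of maximal entropy random walks on a weighted spider in three regimes. The limits are Walsh Brownian motion, a Walsh diffusion with constant drift, and a three-dimensional Bessel process on a random leg. We deduce all three from one lemma. Apart from negligible loops at the origin, each walk is a continuous process observed on a grid, and its number of steps is, after scaling, a quadratic variation sum. The proof needs no tightness estimate, martingale problem or earlier invariance principle. It also weakens the hypotheses in the recurrent regimes and corrects the transient statement for starting points near the origin.

## 1. Introduction

### The walks

Let $\mathcal G$ be the union of the $N$ half-axes, or *legs*, $\{r\mathbf e_k:r\ge0\}$ in $\mathbb R^N$. The $\ell^1$ norm $|\cdot|$ gives the path distance on $\mathcal G$. The *spider* is the graph $G=\mathcal G\cap\mathbb Z^N$ with weights

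$$A(0,0)=a\ge0,\qquad A(0,\mathbf e_k)=b_k>0,\qquad A(n\mathbf e_k,(n\pm1)\mathbf e_k)=g>0\quad(n\ge1).$$

These are called $\gamma_1,\gamma_2^{(k)},\gamma_3$ in [DO]. Put $S=\sum_k b_k$ and $\Lambda=2g-a-S$.

A *maximal entropy random walk* (MERW) is a Markov chain with kernel

$$P(u,v)=\frac{A(u,v)\psi(v)}{\rho\,\psi(u)},$$

where $\rho=\limsup_n A^n(0,0)^{1/n}$ and $\psi>0$ solves $A\psi=\rho\psi$. These walks are explicit. We list them here and check the list in the Appendix.

* **Regular and attractive regimes ($\Lambda=0$ and $\Lambda<0$).** There is one MERW. It has $\psi(u)=e^{-\theta|u|}$ and $\rho=2g\cosh\theta=a+Se^{-\theta}$. The last equality determines $\theta\ge0$ uniquely, since it can be written as
$$-\frac{\Lambda}{S}=(1-e^{-\theta})\Big(1+\frac gS(e^\theta-1)\Big).\tag{1}$$

* **Repulsive regime ($\Lambda>0$).** There is one MERW for each probability vector $\mu$ on the legs. It has $\rho=2g$ and $\psi(n\mathbf e_k)=1+c_kn$, where $c_k=\mu_k\Lambda/b_k$.

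Let $X$ be a MERW started at $x_L\in G$ and interpolated linearly, and put

$$X^L_t=X_{Lt}/\sqrt L .$$

Limits are taken along any sequence $L\to\infty$. Convergence in law refers to $C([0,\infty),\mathcal G)$ with the locally uniform topology.

### The limit processes

Let $B$ be a standard Brownian motion. For $x\in\mathcal G$ and $\lambda\ge0$, reflected Brownian motion with drift $-\lambda$ is

$$R_t=|x|+B_t-\lambda t+U_t,\qquad U_t=\max_{s\le t}\,(|x|+B_s-\lambda s)^-.\tag{2}$$

Given $R$, put its excursions from $0$ on independent legs of law $\mu$. If $x\ne0$, put the initial excursion on the leg of $x$ instead. The result is the *Walsh diffusion* $Z^{\lambda,\mu,x}$. For $\lambda=0$ it is Walsh Brownian motion.

Next let $\beta$ be a three-dimensional Brownian motion from $0$ and let $K$ have law $\mu$, with $B,\beta,K$ independent. Write $\|\cdot\|$ for the Euclidean norm, and let $\tau_r$ be the first zero of $r+B$. Define

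$$Y^{r,k}_t=\|(r,0,0)+\beta_t\|\,\mathbf e_k,\qquad
\widehat Y^{r,k}_t=(r+B_{t\wedge\tau_r})\,\mathbf e_k+\|\beta_t-\beta_{t\wedge\tau_r}\|\,\mathbf e_K .\tag{3}$$

Thus $Y^{r,k}$ is a Bessel(3) process on leg $k$. The process $\widehat Y^{r,k}$ is a Brownian motion on leg $k$ until it hits $0$, and then a Bessel(3) process on leg $K$.

The process $\mathbf Y^{(\mu,x)}$ of [DO], for $x=r\mathbf e_k$, is $Y^{r,k}$ if $r>0$ and $\mu_k>0$, and is $\widehat Y^{r,k}$ otherwise.

### Results

**Theorem 1 (regular and attractive regimes).** *Let the weights depend on $L$, with $b_k/S\to\mu_k$ for all $k$ and $g/S=o(\sqrt L)$. Assume either that $\Lambda=0$, in which case put $\lambda=0$, or that $\Lambda/S\sim-\lambda/\sqrt L$ with $\lambda>0$. If $x_L/\sqrt L\to x$, then $X^L$ converges in law to $Z^{\lambda,\mu,x}$.*

This contains Theorems 4.1 and 4.2 of [DO]. There the weights are either fixed, or converge at rate $O(L^{-1/2})$ with $\lim S>0$.

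**Theorem 2 (repulsive regime).** *Fix weights with $\Lambda>0$, a probability vector $\mu$ and a leg $k$. Let $x_L=n_L\mathbf e_k$, and assume*
$$n_L/\sqrt L\to r,\qquad \alpha_L:=\frac1{1+c_kn_L}\to\alpha.$$
*Then the law of $X^L$ converges to*
$$\alpha\,\mathrm{Law}(\widehat Y^{r,k})+(1-\alpha)\,\mathrm{Law}(Y^{r,k}).$$

**Corollary 3.** *Fix weights with $\Lambda>0$ and a probability vector $\mu$, and let $x_L/\sqrt L\to x$.*

1. *If $x\neq0$, then $X^L$ converges in law to $\mathbf Y^{(\mu,x)}$.*
2. *If $x=0$, the same holds if and only if, for all large $L$, the point $x_L$ is $0$ or lies on a leg $k$ with $\mu_k\in\{0,1\}$.*

Theorem 4.3 of [DO] asserts this convergence without the condition in part 2. The condition cannot be dropped, and Section 4 ends with an explicit counterexample. So Corollary 3 proves that theorem in every case in which it holds. In the remaining cases Theorem 2 gives all subsequential limits.

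### Previous work and what is new

The only proof I know that treats all three regimes is in [DO, Section 6]. It obtains tightness from a submartingale criterion and bounds the time spent near the origin by comparison with a stationary walk. It then identifies the limits through uniqueness theorems for martingale problems. One of these is imported, and another is proved to handle the singular Bessel drift. The law of the escape leg comes from Martin boundary theory.

Several special cases and related results are known.

* The driftless case goes back to Harrison and Shepp [HS] for two legs; see Hajri [H] for $N$ legs. Pavlyukevich and Pilipenko [PP] allow general centred steps, using a martingale characterization. Pilipenko [P] presents a newer approach based on time-changed reflected Brownian motions.
* The shortest argument I know for a special case is that of Csáki, Csörgő, Földes and Révész [CCFR]. They treat $\Lambda=a=0$ and $x_L=0$ by embedding the walk in Walsh Brownian motion, using that the embedding times have i.i.d. increments.
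* For Bessel walks on a half-line, see Lamperti [La], Pitman [Pi], and the embedding in [CFR].
* Anagnostakis [A] embeds chains with state-dependent holding times in diffusions on metric graphs, and controls the embedding times by moment estimates.

Our ingredients are classical. Embedding at grid hitting times is due to Knight [Kn] and Skorokhod, and we match excursions as in [CCFR]. Quadratic variation along such times is also well known [Ka, SS].

What is new is the reduction of all three regimes to a single lemma built from these ideas. The three limits differ radially by a reflection term, a constant drift or a singular drift. Each has finite variation, so none affects the quadratic variation. We therefore never compute the law, or even the mean, of an embedding time.

We use only elementary Itô calculus, the strong Markov property, and the following textbook fact [RY, Chapter VI, §3]. The norm $R$ of a three-dimensional Brownian motion is a strong Markov process, is positive at all positive times, and satisfies $dR=dB'+dt/R$ for some Brownian motion $B'$.

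## 2. The sampling lemma

Let $h>0$, and let $Z$ be a continuous path in $\mathcal G$ started in $hG$, with radius $R=|Z|$. Put

$$T_0=0,\qquad T_{j+1}=\inf\{t>T_j:\ |R_t-R_{T_j}|=h\}.$$

The *$h$-skeleton* of $Z$ is the nearest-neighbour path $\xi_j=Z_{T_j}/h$ in $G$. A *loop* is a finite path in $G$ from $0$ to $0$, in which steps $0\to0$ are allowed. We write "ucp" for uniform convergence on compact time intervals, in probability.

**Lemma.** *Fix $\lambda\ge0$ and let $h=h_L\sim L^{-1/2}$. Let $Z^L$ and $Z$ be continuous $\mathcal G$-valued processes, with $Z^L_0\in hG$. Let the path $X$ be obtained from the $h$-skeleton $\xi$ of $Z^L$ by inserting loops at its visits to $0$. Assume the following.*

* *(a) $Z^L\to Z$ ucp.*
* *(b) The radius $R=|Z^L|$ satisfies $R_t=R_0+B_t-\lambda t+U_t$, where, in some filtration, $B$ is a Brownian motion and $U$ is continuous, adapted and nondecreasing. All of these may depend on $L$.*
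* *(c) Let $D_n$ be the number of inserted steps among the first $n$ steps of $X$, and let $M$ be the supremum of $|X|$ on the inserted loops. Then $D_{\lfloor Lt\rfloor}/L\to0$ for each $t$, and $M/\sqrt L\to0$, in probability.*

*Then $X_{Lt}/\sqrt L\to Z_t$ ucp.*

**Proof.** The increments of $R$ dominate those of $B_t-\lambda t$, which exceed $2h$ on infinitely many unit intervals. So every $T_j$ is finite, and $T_j\to\infty$ by continuity.

For $T_j\le t<T_{j+1}$, put $J_t=j$ and $H_t=R_t-R_{T_j}$. Then $|H|\le h$. Applying Itô's formula to $(R-R_{T_j})^2$ on each interval and summing gives

$$h^2J_t+H_t^2=t+2\int_0^tH_s\,dB_s+2\int_0^tH_s\,(dU_s-\lambda\,ds).\tag{4}$$

The first integral has second moment at most $h^2t$. The second is at most $h(U_t+\lambda t)$ in absolute value, and $U_t=R_t-R_0-B_t+\lambda t$ is bounded in probability by (a). Hence $J_t/L\to t$ in probability for each $t$.

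Put $m(t)=\lfloor Lt\rfloor-D_{\lfloor Lt\rfloor}$ and $\phi(t)=T_{m(t)}$. By (c), $m(t)/L\to t$ in probability. So the event

$$\{\phi(t)\le s\}=\{m(t)\le J_s\}$$

has probability tending to $1$ if $s>t$, and to $0$ if $s<t$. Thus $\phi(t)\to t$ in probability. Since $\phi$ is nondecreasing, this convergence is ucp.

By (a) and the continuity of $Z$, it follows that $h\xi_{m(t)}=Z^L_{\phi(t)}\to Z_t$ ucp. Finally, $|X_{Lt}-\xi_{m(t)}|\le M+1$. ∎

## 3. Proof of Theorem 1

Away from $0$, the radius of the MERW moves by $\pm1$ with probabilities $e^{\mp\theta}/(2\cosh\theta)$. At $0$, the walk leaves with probability

$$q=\frac{Se^{-\theta}}{2g\cosh\theta},$$

and then chooses leg $k$ with probability $\mu^L_k=b_k/S$.

**The mesh.** If $\lambda=0$, then $\theta=0$, and we take $h=L^{-1/2}$. If $\lambda>0$, then (1) gives $1-e^{-\theta}\le-\Lambda/S$, so $\theta=O(L^{-1/2})$. The last factor in (1) therefore tends to $1$, whence $\theta\sim\lambda/\sqrt L$. We take $h=\theta/\lambda$. In both cases

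$$h\sim L^{-1/2},\qquad \theta=\lambda h,\qquad q\sqrt L\to\infty.$$

**The coupling.** Let $R$ be the process (2), and let $\sigma=\sigma_L$ be its first hitting time of $h|x_L|$. This time is finite because $R$ is recurrent.

Brownian motion with drift takes both signs at arbitrarily small times. So for every $\varepsilon>0$, the set $R([0,\varepsilon])$ is a neighbourhood of $|x|$ in $[0,\infty)$. Since $h|x_L|\to|x|$, we get $\sigma\to0$ almost surely. For the same reason, if $x=0$, then $R$ has arbitrarily small positive zeros.

Attach to the excursion intervals $I$ of $R$ independent uniform variables $V_I$ on $(0,1)$, independent of $R$. For a probability vector $\nu$, let

$$\kappa_I(\nu)=\min\{k:\nu_1+\dots+\nu_k\ge V_I\}.$$

Define two processes, both with radius $R$.

* The process $Z$ puts excursion $I$ on leg $\kappa_I(\mu)$. The exception is the excursion containing time $0$, if $x\ne0$, which goes on the leg of $x$.
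* The process $\widetilde Z^L$ puts excursion $I$ on leg $\kappa_I(\mu^L)$. The exception is the excursion containing time $\sigma$, if $x_L\ne0$, which goes on the leg of $x_L$.

Then $Z$ has the law of $Z^{\lambda,\mu,x}$. We apply the Lemma to $Z^L_t=\widetilde Z^L_{\sigma+t}$. This process starts at $hx_L$, and it satisfies (b) because $\sigma$ is a stopping time.

**Condition (a).** Almost surely, each fixed excursion lies on the same leg in $Z$ and $\widetilde Z^L$ for all large $L$. Indeed, if $x\ne0$, the initial excursion eventually contains $\sigma$, and $x_L$ is eventually on the leg of $x$. Every other excursion $I$ starts at a positive time, so eventually it does not contain $\sigma$. It also has $\kappa_I(\mu^L)=\kappa_I(\mu)$ eventually, because $V_I$ is not a partial sum of $\mu$.

Only finitely many excursions reach a given height $\varepsilon$ by a given time $t$. On the others, $|\widetilde Z^L-Z|\le2\varepsilon$ up to time $t$. Hence $\widetilde Z^L\to Z$ locally uniformly, almost surely. As $\sigma\to0$, (a) follows.

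**The skeleton.** By the strong Markov property, the radius of the skeleton is a Markov chain. From $0$ it moves to $1$. From $n\ge1$, let $p$ be its probability of moving up. If $\lambda=0$, then $p=1/2$. Otherwise $e^{2\lambda R}$ is a local martingale until $R$ hits $0$, and optional stopping gives

$$pe^{2\theta}+(1-p)e^{-2\theta}=1,\qquad\text{that is,}\qquad p=\frac{e^{-\theta}}{2\cosh\theta}.$$

Each excursion of the skeleton lies within one excursion of $R$, and distinct ones lie within distinct excursions of $R$. So, given $R$, the legs chosen at successive departures from $0$ are independent with law $\mu^L$.

The skeleton is therefore the MERW with its steps $0\to0$ deleted. We recover the MERW $X$ by inserting an independent geometric number of such steps at each visit to $0$.

**Condition (c).** Here $M=0$ and $D_n\le\#\{j<n:X_j=0\}$. The mean increment of $|X|$ is $q$ at the origin and $-\tanh\theta\in[-\theta,0]$ elsewhere. So the mean increment of $|X|^2$ is at most $1$, which gives $\mathbb E|X_n|\le|x_L|+\sqrt n$. Summing the mean increments of $|X|$ now yields

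$$q\,\mathbb E D_n-n\theta\le\mathbb E|X_n|-|x_L|\le\sqrt n .$$

Thus $\mathbb ED_{\lfloor Lt\rfloor}=O(\sqrt L/q)=o(L)$, and the Lemma proves Theorem 1. ∎

## 4. The repulsive regime

### Proof of Theorem 2

The *Bessel walk* is the chain on $\{0,1,2,\dots\}$ with

$$Q(0,1)=1,\qquad Q(n,n\pm1)=\frac{n\pm1}{2n}\quad(n\ge1).$$

It never visits $0$ after time $0$. For every $h$, it is the $h$-skeleton of a Bessel(3) process $R$. For $n\le1$ this holds because $R$ does not hit $0$. For $n\ge2$ it follows by optional stopping of the local martingale $1/R$.

**Until the first visit to $0$.** Consider a nearest-neighbour path $n=n_0,n_1,\dots,n_j$ on leg $k$, with $n_0,\dots,n_{j-1}\ge1$. The factors $\psi$ telescope, so its probability under the MERW is

$$2^{-j}\,\frac{1+c_kn_j}{1+c_kn}
=\frac1{1+c_kn}\cdot2^{-j}+\frac{c_kn}{1+c_kn}\cdot2^{-j}\,\frac{n_j}{n}.\tag{5}$$

Here $2^{-j}$ is its probability under simple random walk, and $2^{-j}n_j/n$ is its probability under the Bessel walk. So the MERW stopped at $0$ is a mixture. With probability $1/(1+c_kn)$ it is a simple random walk stopped at $0$, which it hits almost surely. Otherwise it is a Bessel walk on leg $k$ forever.

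**From $0$.** By (5) with $n=1$, the walk steps from $0$ to $\mathbf e_i$ and never returns with probability

$$\frac{b_i(1+c_i)}{2g}\cdot\frac{c_i}{1+c_i}=\frac{\Lambda}{2g}\,\mu_i .$$

On that event it is a Bessel walk on leg $i$. These probabilities have sum $\Lambda/(2g)>0$. By the Markov property at successive returns, the MERW from $0$ therefore consists of an almost surely finite loop $W$, followed by an independent Bessel walk from $0$ on an independent leg of law $\mu$. The law of $W$ does not depend on $L$.

**Conclusion.** Take $h=L^{-1/2}$ and $r_L=hn_L$. We have shown that the MERW from $x_L$ has the following law.

* With probability $1-\alpha_L$, it is the $h$-skeleton of $Y^{r_L,k}$.
* With probability $\alpha_L$, it is the $h$-skeleton of $\widehat Y^{r_L,k}$, with an independent copy of $W$ inserted at its only visit to $0$.

Apply the Lemma to each of these, with $\lambda=0$.

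Condition (a) follows from (3), since $r_L\to r$ and $\tau_{r_L}\to\tau_r$ in probability. Indeed, $|\tau_{r_L}-\tau_r|$ has the law of $(r_L-r)^2\tau_1$.

Condition (b) holds with $dU=dt/R$ for $Y^{r_L,k}$, and with $dU=\mathbf 1_{\{t>\tau_{r_L}\}}dt/R$ for $\widehat Y^{r_L,k}$.

Condition (c) holds because $D_n$ and $M$ are at most the length of $W$. Since $\alpha_L\to\alpha$, the theorem follows. ∎

### Proof of Corollary 3

Every sequence $L\to\infty$ has a subsequence along which $x_L$ stays on one leg $k$ and $\alpha_L$ converges. It suffices to identify the limit in Theorem 2 along such subsequences.

If $x\ne0$, then $n_L\to\infty$. So $\alpha=0$ when $\mu_k>0$, and $\alpha=1$ when $\mu_k=0$. In both cases the limit is $\mathbf Y^{(\mu,x)}$.

If $x=0$, the limit is a Bessel(3) process from $0$ on an independent leg of law $\alpha\mu+(1-\alpha)\delta_k$. This law equals $\mu$ exactly when $\mu_k=1$ or $\alpha=1$. Since $n_L$ is an integer, $\alpha=1$ exactly when $\mu_k=0$ or $n_L=0$ eventually. ∎

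### A counterexample to the unrestricted statement

Take $N=2$, $a=0$, $b_1=b_2=\frac12$, $g=1$ and $\mu=(\frac12,\frac12)$, so that $c_1=c_2=1$. Start at $x_L=2\mathbf e_1$, so that $x_L/\sqrt L\to0$.

By (5), the walk never hits $0$ with probability $2/3$. The set of paths that stay on leg $1$ is closed and has probability at least $2/3$ under every $X^L$. It has probability $1/2$ under $\mathbf Y^{(\mu,0)}$. So $X^L$ does not converge in law to $\mathbf Y^{(\mu,0)}$.

The discrepancy arises in the last step of the proof in [DO], which uses the escape probabilities of the walk started exactly at $0$.

## Appendix. The list of MERWs

This list is Propositions 3.1–3.4 of [DO], with their $\Gamma$ equal to $e^{-\theta}$. We verify it so that no proof above relies on that paper.

For each listed pair $(\rho,\psi)$, substitution gives $A\psi=\rho\psi$. So $P$ is a Markov kernel and $A^n(0,0)=\rho^nP^n(0,0)$. The spectral radius is therefore at most $\rho$.

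If $\Lambda\le0$, the chain is recurrent, because its radius is a simple or downward-biased walk away from $0$. Then $\sum_nP^n(0,0)=\infty$, so the spectral radius equals $\rho$. If $\psi'$ is another positive $\rho$-eigenfunction, then $\psi'/\psi$ is positive and $P$-harmonic, hence constant by recurrence.

If $\Lambda>0$, counting Dyck paths in one leg shows that the spectral radius is at least $2g$. A positive $2g$-eigenfunction with $\psi(0)=1$ is affine on each leg, with slopes $c_k\ge0$. The equation at $0$ reads $\sum_kb_kc_k=\Lambda$. This says exactly that $\mu_k=b_kc_k/\Lambda$ is a probability vector.
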